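# Lattice paths with catastrophes and unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier and Wallner showed that lattice paths with catastrophes have three asymptotic regimes when the set of jumps is finite. We extend this trichotomy to every aperiodic set of jumps with a finite drift, assuming no regularity of the weights. In the subcritical regime we obtain an asymptotic equivalent for the numbers of excursions and meanders. It contains a new, possibly oscillating factor, for which we give an explicit formula and optimal bounds. The number of catastrophes then has uniform exponential tails, and we characterize when it has a limit law. Two constructions show that our moment conditions cannot be weakened.

## 1 Introduction

A queue whose customers arrive and leave in batches traces a non-negative lattice path. Each jump $j$ belongs to a set $J\subseteq\mathbb Z$ and has a weight $p_j>0$. Batches can be arbitrarily large, so we allow $J$ to be infinite. The queue may also be emptied at once.

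**Definition 1.1.** Fix a finite set $\mathcal A$ of non-negative integers. A *catastrophe* is a step of weight $q>0$ from an altitude $h\notin\mathcal A$ to altitude $0$. It is distinguished from an ordinary jump with the same endpoints.

A *meander* is a non-negative path starting at $0$, and an *excursion* is a meander ending at $0$. Let $e_n$ and $f_n$ be the total weights of excursions and meanders with catastrophes of length $n$. Let $X_n$ be the number of catastrophes in an excursion of length $n$ drawn proportionally to its weight.

**Finite sets of jumps.** Banderier and Wallner (2017, Theorems 4.4, 4.5 and 4.12) treat finite $J$, with $\mathcal A=\{0\}\cup\{h>0:-h\in J\}$. According as $q$ is above, at, or below a critical weight, $X_n$ has a Gaussian, a Rayleigh, or a discrete limit law. Their proofs use the square-root singularities of algebraic functions. Later variants (Prodinger, 2022; Schager and Wallner, 2024) and the catalytic systems of Banderier and Drmota (2026) are algebraic too.

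**Link with composition schemes.** Such phase transitions have been studied abstractly by Banderier, Kuba and Wallner (2021), Stufler (2022), Banderier, Kuba, Wagner and Wallner (2023), and Baeriswyl and Stufler (2026). Outside the supercritical regime, these works assume that the weights of the components are regular. Here the components are meanders, and their weights need not be regular.

**Link with first-passage times.** Let $S_n$ be the unconstrained walk and $b_n=\mathbb P(S_n\ge0)$. If $b_n/n$ is a subexponential sequence, up to an exponential factor, then the weight of meanders without catastrophes is asymptotically proportional to $b_n/n$. See Embrechts and Hawkes (1982), Doney (1989), Bertoin and Doney (1996), and Denisov and Shneer (2013). This hypothesis has been verified for several families of weights. We do not assume it.

**The result.** For any finite drift and any subcritical $q$, we prove that
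$$e_n\sim C\,\Omega_n\,\frac{b_n}{n},\qquad 1\le\Omega_n\le\kappa e^{\kappa},$$
with explicit constants $C$ and $\kappa$ (Theorem 4.6). The factor $\Omega_n$ is an explicit functional of the unconstrained walk, and it also governs the law of $X_n$ (Theorem 4.7). The proof rests on a bijection which counts ladder epochs. Singularity analysis is replaced by a Banach algebra, in the spirit of Chover, Ney and Wainger (1973).

**Plan of this article.** Section 2 sets up the generating functions, and Section 3 gives the bijection. Section 4 proves the asymptotics and limit laws. Section 5 shows that they are optimal, and Section 6 concludes.

## 2 Generating functions

We assume that the weights are summable. Dividing them and $q$ by a constant, we take $\sum p_j=1$. We also assume that $J$ has elements of both signs and is aperiodic, that is, $\gcd(J-J)=1$.

Let $\xi_1,\xi_2,\dots$ be independent with law $(p_j)$, and put
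$$S_n=\xi_1+\dots+\xi_n,\qquad B(z)=\sum_{n\ge0}b_nz^n,\qquad \mathbb P_n=\mathbb P(\,\cdot\mid S_n\ge0).$$
The *drift* $\delta=\mathbb E\xi_1$ is called finite if $\mathbb E|\xi_1|<\infty$. Let $\tau$ minimize $P(u)=\sum p_ju^j\in(0,\infty]$ on $[1,\infty)$, and put $\rho=1/P(\tau)$. The Cramér–Chernoff theorem, which needs no moment assumption, gives $b_n^{1/n}\to1/\rho$ (Bahadur, 1971, Section 3).

Let $M_h(z)=\sum m_{n,h}z^n$ count the meanders without catastrophes that end at altitude $h$. Put $M=\sum_hM_h=\sum m_nz^n$ and $E=M_0$. Cutting after each catastrophe, as in Banderier and Wallner (2017, Theorem 2.1), gives
$$\sum e_nz^n=DE,\qquad \sum f_nz^n=DM,\qquad \mathbb P(X_n=k)=\frac{[z^n]Q^kE}{e_n},\tag{1}$$
where
$$Q=qz\Big(M-\sum_{h\in\mathcal A}M_h\Big),\qquad D=\frac1{1-Q}.$$

The *ladder epochs* $\sigma_1<\sigma_2<\cdots$ are the times $k\ge1$ with $S_k\ge S_i$ for all $i<k$. They cut the path into *ladder pieces*. Let $T(z)=\sum\mathbb P(\sigma_1=k)z^k$. Time reversal and the Spitzer–Baxter identity (Feller, 1971, Chapters XII and XVIII) give
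$$M=\frac1{1-T},\qquad zM'=M(B-1),\qquad zM_h'=\sum_{j=0}^hM_j\sum_{n\ge1}\mathbb P(S_n=h-j)z^n.\tag{2}$$

We need a ratio limit theorem of the type introduced by Chung and Erdős (1951).

**Lemma 2.1** (Ratio limits). Under $\mathbb P_n$, the frequency of each jump $j$ converges in probability to $\tilde p_j=\rho p_j\tau^j$. For fixed $k$, the first $k$ jumps converge in law to independent variables with law $(\tilde p_j)$. Moreover,
$$\frac{b_{n-1}}{b_n}\to\rho,\qquad \mathbb P_n(S_n=h)\to\pi_h:=(1-1/\tau)\tau^{-h}\quad(h\ge0).$$

*Proof.* Let $\tilde{\mathbb P}$ be the law of the walk with weights $\tilde p_j$. Any set $G$ of $n$-step paths with $S_n\ge0$ satisfies $\mathbb P(G)\le\rho^{-n}\tilde{\mathbb P}(G)$. Hence $\mathbb P_n(G)\le e^{o(n)}\tilde{\mathbb P}(G)$. Deviations of a frequency are exponentially unlikely under $\tilde{\mathbb P}$, which proves the first claim. The second follows by exchangeability.

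If $s$ is a sum of $k$ elements of $J$, the second claim says that $\mathbb P(S_{n-k}\ge-s)/b_n\to\rho^k\tau^s$. By our assumptions on $J$, each integer $s$ is such a sum for all large $k$. Comparing $k$ with $k+1$ for $s=0$ gives the first ratio. Comparing $s=-h$ with $s=0$ gives $\mathbb P_n(S_n\ge h)\to\tau^{-h}$. ∎

**Lemma 2.2** (Critical weight). The series $M$ and $Q$ have radius of convergence $\rho$, and $[z^n]Q\ge cb_n/n$ for some $c>0$ and all large $n$. The number
$$q_c:=q/Q(\rho)$$
does not depend on $q$. It is positive if and only if $S_n\to-\infty$ almost surely. For a finite drift, this means $\delta<0$.

*Proof.* We have $m_n\le b_n$, and (2) gives $n\sum_{h\ge H}m_{n,h}\ge\mathbb P(S_n\ge H)$ for $H\ge0$. With Lemma 2.1, this proves the first sentence.

If $\tau>1$, the drift lies in $[-\infty,0)$. Also $T(\rho)=\tilde{\mathbb E}[\tau^{-S_{\sigma_1}};\sigma_1<\infty]<1$, so $M(\rho)<\infty$.

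If $\tau=1$, then $M(1)<\infty$ if and only if $T(1)<1$, that is, $S_n\to-\infty$. Each $M_h(1)$ is finite, since from altitude $h$ a run of $h+1$ negative jumps leaves the half-line. ∎

## 3 A bijection for ladder epochs

Call a ladder epoch of a finite path *low* if its altitude is at most the final altitude. We count low epochs when all down steps equal $-1$ and all up steps exceed the final altitude. The answer does not depend on the individual up steps. We write $(a)_j=a(a-1)\cdots(a-j+1)$.

**Theorem 3.1** (Low ladder epochs). Let $x_1,\dots,x_N>L\ge0$ be integers, and let $\Lambda=\sum x_i-L$. Arrange these $N$ steps and $\Lambda$ steps $-1$ in uniformly random order. For $1\le j\le N$, the probability of having at least $j$ low ladder epochs is
$$\frac{\binom{N-1}{j}(L+j)_j+j\binom{N-1}{j-1}(L+j-1)_{j-1}}{(\Lambda+N)_j}.\tag{3}$$

*Proof.* Label the up steps, so that there are $(\Lambda+N)!/\Lambda!$ words. Take a word with at least $j$ low epochs. Its first $j$ ladder pieces end with up steps $x_{i_1},\dots,x_{i_j}$, of sum $x$ say. The pieces have heights $h_1,\dots,h_j\ge0$, of sum $h\le L$.

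Delete the last step of the $l$-th piece and reverse what remains. This gives a path of first passage to $h_l-x_{i_l}<0$. Concatenate these $j$ paths and the rest of the word. Started at altitude $x$, the result visits $h$ and ends at $L$.

Conversely, given the indices $i_l$, the heights $h_l$ and such a path, we recover the word by cutting at the successive first passages. So this is a bijection.

For fixed indices, there are $(\Lambda+N-j)!/\Lambda!$ paths from $x$ to $L$. We subtract those which avoid $h$, where necessarily $h<L$. Put $y=\Lambda+L$. Appending $L-h$ down steps turns them into paths of first passage from $x$ to $h$. Every such first-passage path arises in this way, because its final descent starts above $L$. By the cycle lemma, their number is
$$(x-h)\frac{(y-h+N-j-1)!}{(y-h)!}.$$

The average of $x$ over the $(N)_j$ choices of indices is $jy/N$. The number of words is therefore
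$$(N)_j\binom{L+j}{j}\frac{(\Lambda+N-j)!}{\Lambda!}-(N-1)_{j-1}\sum_{h=0}^{L-1}\binom{h+j-1}{j-1}(jy-Nh)\frac{(y-h+N-j-1)!}{(y-h)!}.$$
The summand equals $g(h+1)-g(h)$, where $g(h)=j\binom{h+j-1}{j}\frac{(y-h+N-j)!}{(y-h)!}$. So the probability is
$$\frac{\binom Nj(L+j)_j-\binom{N-1}{j-1}(L+j-1)_j}{(\Lambda+N)_j},$$
which equals (3) by Pascal's rule. ∎

The next lemma will show that low epochs occur early.

**Lemma 3.2** (Late ladder epochs). Arrange $n$ integer steps in uniformly random order. Suppose that at least $N\ge1$ of them exceed $\ell\ge0$, and at least $N$ are non-positive. Then, for every closed interval $I$ of length $\ell$ and every $k_0>0$,
$$\mathbb P(k_0<\sigma_r\le n,\ S_{\sigma_r}\in I)\le Cr\sqrt{\frac n{Nk_0}},$$
where $C$ is an absolute constant.

*Proof.* Suppose that a word of length $k$ has $\sigma_r=k$. If its cyclic shift by $i$, with $0<i<k$, also ends with a ladder epoch, then $i$ is a ladder epoch of the word. So at most $r$ shifts have $\sigma_r=k$, and
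$$\mathbb P(\sigma_r=k,\ S_k\in I)\le\frac rk\,\mathbb P(S_k\in I).\tag{4}$$

Form $N$ disjoint pairs, each consisting of a step above $\ell$ and a non-positive step. For $0<k<n$, let $V$ count the pairs with exactly one member among the first $k$ steps. One pair has this property with probability
$$s=\frac{2k(n-k)}{n(n-1)}\ge\frac{\min(k,n-k)}n.$$
Two pairs have it with probability $4(k)_2(n-k)_2/(n)_4\le(1+O(1/n))s^2$. Hence $\mathbb EV=Ns$ and $\operatorname{Var}V=O(Ns)$.

We now use the Littlewood–Offord argument of Erdős (1945). Condition on everything except the order within these $V$ pairs. The choices giving $S_k\in I$ form an antichain, so by Sperner's theorem they have probability at most $(V+1)^{-1/2}$. Chebyshev's inequality then gives $\mathbb P(S_k\in I)=O((Ns)^{-1/2})$.

Insert this in (4) and sum over $k_0<k<n$. The term $k=n$ is at most $r/n$. ∎

## 4 Asymptotics and limit laws

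Suppose that $q_c>0$. We treat two cases, which together cover all finite drifts:

- the *light case*, where $\tau>1$;
- the *heavy case*, where $\tau=\rho=1$ and the drift is finite and negative.

The light case occurs exactly when $P(u)<\infty$ for some $u>1$. It allows $\delta=-\infty$.

### 4.1 Large jumps of the conditioned walk

**Definition 4.1.** A jump $\xi_i$, $i\le n$, is *large* if $\xi_i>S_n$. Let $N$ be the number of large jumps, and let $-\Lambda$ be the sum of the other jumps. In the heavy case, put
$$W_n(x)=\sum_{j\ge0}w_{n,j}x^j=\mathbb E_n\Big[\Big(1+x\frac{S_n}{\Lambda}\Big)^{N-1}\Big],$$
where the integrand is $1$ if $N=0$. In the light case, put $W_n=1$.

If $N\ge1$, then $\Lambda>(N-1)S_n$. Hence
$$w_{n,0}=1,\qquad 0\le w_{n,j}\le\frac{w_{n,1}}{j!}\le\frac1{j!}\quad(j\ge1).\tag{5}$$

The rest of this subsection concerns the heavy case. The jump $\xi_1$ is not large exactly when $\xi_2+\dots+\xi_n\ge0$. By independence and Lemma 2.1,
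$$\limsup_n\mathbb E_n\big[|\xi_1|;\ |\xi_1|>H,\ \xi_1\text{ not large}\big]\le\varepsilon_H:=\mathbb E\big[|\xi_1|;\ |\xi_1|>H\big],\tag{6}$$
and $\varepsilon_H\to0$ as $H\to\infty$.

**Lemma 4.2** (Typical behaviour). In $\mathbb P_n$-probability, $S_n\to\infty$, $N/n\to0$ and $\Lambda/n\to|\delta|$. Also $\mathbb P_n(N\ge1)\to1$.

*Proof.* Here $\pi_h=0$ and $\tilde p_j=p_j$, so Lemma 2.1 gives the first two limits. With high probability no jump in $[-H,H]$ is large, and the frequencies of these jumps converge. The other non-large jumps are controlled by (6). This gives the third limit. Finally, $\Lambda>0$ and $S_n\ge0$ force $N\ge1$. ∎

Given $K$, call a ladder piece *long* if it has more than $K$ steps.

**Lemma 4.3** (Long pieces and large jumps). Fix $r$. Consider the event that $\sigma_r$ is low and that the $r$-th piece has exactly one of two properties: it is long, or it ends with a large jump. The $\mathbb P_n$-probability of this event tends to $0$ as $n\to\infty$ and then $K\to\infty$.

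*Proof.* Exchanging the first and the $r$-th piece reduces the claim to $r=1$. A large jump occurs among the first $K$ steps with probability at most $K\,\mathbb E_n[N/n]\to0$.

For the other possibility, extend the steps periodically. Call a starting point $i$ *bad* if the first ladder piece read from $i$ has length in $(K,n]$ and ends with a non-large jump. By cyclic invariance, it suffices to bound the expected proportion of bad points.

The bad points whose piece ends at a given time $e$ have distinct altitudes in $[S_{e-1},S_e]$. So there are at most $\xi_e+1$ of them, and there are none unless $S_e\ge S_{e-K}$. The expected proportion is thus at most
$$\mathbb E_n[\xi_K+1;\ 0\le\xi_K\le S_n,\ S_K\ge0].$$
By Lemma 2.1 and (6), its upper limit is at most $(H+1)b_K+2\varepsilon_H$ for $H\ge1$. Let $K\to\infty$ and then $H\to\infty$. ∎

**Proposition 4.4** (Comparison with Theorem 3.1). Let $Y_r$ be the number of indices $i\le r$ such that $\sigma_i$ is low and $\xi_{\sigma_i}$ is large. For fixed $j,r\ge1$,
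$$\mathbb P_n(Y_r\ge j)-o(1)\le w_{n,j}\le\mathbb P_n(Y_\infty\ge j)+o(1).$$

*Proof.* By Lemma 4.2 we may assume $N\ge1$. Build a second path $S^*$ from the large jumps and $\Lambda$ steps $-1$, in random order. It also ends at altitude $S_n$. Let $Y^*$ be its number of low ladder epochs.

Apply (3) with $L=S_n$. By Lemma 4.2, its first term is $(1+o(1))\binom{N-1}{j}(L/\Lambda)^j$ and its second is $O(1/\Lambda)$. Bounded convergence gives
$$\mathbb P_n(Y^*\ge j)=w_{n,j}+o(1).\tag{7}$$

To couple the two paths, give every step an independent uniform label $U_i\in[0,1]$, using the same labels for the large jumps in both paths. Perform each step at the time given by its label. By exchangeability, this preserves the law of the first path. Fix $A\ge1$ and put
$$s=\frac nN,\qquad t_0=\min\Big(1,\frac AN\Big),\qquad Z(t)=-\Lambda t+\sum_{\xi_i\text{ large}}\xi_i\mathbf 1_{U_i\le t}.$$
Note that $s\to\infty$ in probability.

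*Both paths are within $o(s)$ of $Z$ on $[0,t_0]$, in probability.* For the first path, the difference is $\sum\xi_i(\mathbf 1_{U_i\le t}-t)$, summed over the non-large jumps.

The terms with $|\xi_i|>H$ contribute at most $\sum|\xi_i|(\mathbf 1_{U_i\le t_0}+t_0)$. By (6), this quantity divided by $s$ has mean at most $2A\varepsilon_H+o(1)$. The remaining terms have conditional variance at most $H^2As=o(s^2)$ at each time. Their positive and negative jumps give monotone processes, so a fixed fine grid of $[0,t_0]$ makes the estimate uniform in $t$. Now let $H\to\infty$. The argument for $S^*$ is the same, with bounded steps only.

*The same large jumps give low epochs in both paths, up to time $t_0$.* Let $u_1<\dots<u_m$ be the labels of the large jumps in $[0,t_0]$. We have $\mathbb E_nm\le A$. Given these jumps and their order, the $u_a$ are uniform order statistics. So each $u_a$ and each $u_b-u_a$ has density at most $m/t_0$. Moreover, $\Lambda t_0\ge(|\delta|+o(1))s$.

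Hence, with probability tending to $1$ as $n\to\infty$ and then $\gamma\to0$, the values $Z(u_a)$ are more than $\gamma s$ away from each other, from $0$, and from $S_n$. The function $Z$ decreases between its jumps. Therefore, for any path within $\gamma s/2$ of $Z$, the time $u_a$ is a low ladder epoch exactly when
$$\max(0,Z(u_1),\dots,Z(u_{a-1}))<Z(u_a)<S_n.$$
This condition is the same for both paths.

*Later times are negligible.* If $t_0<1$, then with high probability more than $An/(2N)$ steps of the first path have labels below $t_0$. With high probability there are also at least $N$ non-positive steps. Apply Lemma 3.2 with $\ell=S_n$, conditionally on the multiset of steps. The probability that one of the first $r$ epochs is low and occurs after $t_0$ is $O(r^2/\sqrt A)+o(1)$. The same argument applies to the first $j$ epochs of $S^*$.

Letting $A\to\infty$ and using (7) proves both inequalities. ∎

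### 4.2 An algebra of generating functions

Let $\mathcal B$ be the set of complex series $F=\sum F_nz^n$ with $F_n=o(b_n)$ and
$$\|F\|:=\sup_{n\ge0}\frac1{b_n}\sum_{k=0}^n|F_k|\,b_{n-k}<\infty.$$
Write $F_{>K}$ and $F_{\le K}$ for the parts of degree $>K$ and $\le K$. Write $F\approx G$ if $F_n-G_n=o(b_n)$.

If $F\in\mathcal B$ and $G\approx0$, then $FG\approx0$. Indeed, $FG_{\le K}\approx0$ by Lemma 2.1, while $|[z^n]FG_{>K}|\le\varepsilon\|F\|b_n$ for large $K$. The norm is submultiplicative and $|F_n|\le\|F\|b_n$. It follows that $\mathcal B$ is a commutative unital Banach algebra.

Let $\operatorname{spr}$ denote the spectral radius. Lemma 2.1 gives $\operatorname{spr}(z)\le\rho$ and, with Fatou's lemma, $\sum|F_k|\rho^k\le\|F\|$. The set
$$\mathcal I=\{F\in\mathcal B:FB\approx0\}$$
is a closed ideal containing $z-\rho$. We write $\equiv$ for equality modulo $\mathcal I$. In particular,
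$$\|F_{>K}\|\to0\quad\Longrightarrow\quad F\equiv F(\rho).\tag{8}$$

Cutting a path at $\sigma_r$ gives
$$[z^n]T^rB=b_n\,\mathbb P_n(\sigma_r\text{ is low}).\tag{9}$$
The cyclic argument behind (4) gives $T_n\le b_n/n$. Thus $T\in\mathcal B$. Put
$$\theta=\frac{T-T(\rho)}{1-T(\rho)}.$$

**Proposition 4.5** (Transfer).

1. The series $M$, $M_h$ and $Q$ belong to $\mathcal B$. So does $D$ if $q<q_c$.
2. In the light case, $\|M_{>K}\|\to0$ and $\theta\equiv0$.
3. The class of $\theta$ has spectral radius $0$ in $\mathcal B/\mathcal I$. If $\sum\phi_jx^j$ has positive radius of convergence and $F\equiv\sum\phi_j\theta^j$, then
$$\frac{[z^n]FB}{b_n}=\sum_j\phi_jw_{n,j}+o(1).$$

*Proof.* The number $[z^n](T_{>K})^jB/b_n$ is the $\mathbb P_n$-probability that $\sigma_j$ is low and the first $j$ pieces are long. It decreases with $K$ and vanishes for $n\le K$. Therefore
$$\lim_K\|(T_{>K})^j\|=\lim_K\limsup_n\frac{[z^n](T_{>K})^jB}{b_n}.$$
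In the heavy case this is at most $1/j!$, by Lemma 4.3, Proposition 4.4 and (5).

In the light case, with high probability at least $cn$ jumps have each sign, for some $c>0$. Apply Lemma 3.2 with $\ell=0$ to each altitude $0,\dots,H$. This gives
$$\limsup_n\frac{[z^n]T_{>K}B}{b_n}\le\tau^{-H-1}+O\Big(\frac{H+1}{\sqrt K}\Big),$$
so $\|T_{>K}\|\to0$. In both cases, $\operatorname{spr}(T_{>K})\to0$.

Call $F\in\mathcal B$ *tame* if $\operatorname{spr}(F_{>K})\to0$. The spectral radius is the maximum of $|\chi(\cdot)|$ over the characters $\chi$ of $\mathcal B$, and $|\chi(z)|\le\rho$. Hence $F$ is tame if and only if $\chi(F)=F(\chi(z))$ for every $\chi$. This has two consequences:

- the tame series form an algebra;
- if $F$ is tame, has non-negative coefficients and satisfies $F(\rho)<1$, then $\sum F^k$ converges in norm to a tame series.

Moreover, a series dominated coefficientwise by a tame non-negative series is tame. Applying these facts successively to $T$, $M$, $M_h$, $Q$ and $D$ proves part 1.

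In the light case, $T$ is a norm limit of polynomials, and hence so is $M=\sum T^k$. Truncation gives a best polynomial approximation of given degree, so $\|M_{>K}\|\to0$. With (8), this proves part 2, and part 3 in the light case.

In the heavy case, $(1-T(1))\theta\equiv T_{>K}-T_{>K}(1)$ for every $K$. So the class of $\theta$ has spectral radius $0$.

Put $\theta_K=T_{>K}/(1-T_{\le K})$. Then $[z^n]\theta_K^jB/b_n$ is the probability that at least $j$ long pieces end at low epochs. Since $\|T^r\|\to0$, identity (9) shows that the number of low epochs is tight. Lemma 4.3 and Proposition 4.4 now give
$$\lim_K\limsup_n\Big|\frac{[z^n]\theta_K^jB}{b_n}-w_{n,j}\Big|=0.$$
On the other hand,
$$\theta_K\equiv\frac{T-T_{\le K}(1)}{1-T_{\le K}(1)},$$
and the right side tends to $\theta$ in norm. This proves part 3 for $F=\theta^j$.

The general case follows by truncating the series. Indeed, the quotient norm of $F$ bounds $\limsup|[z^n]FB|/b_n$, and $w_{n,j}\le1/j!$. ∎

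### 4.3 Asymptotic number of lattice paths

When $q_c>0$, define
$$\lambda=Q(\rho)=\frac q{q_c},\qquad \eta=q\rho\Big(M(\rho)-\sum_{h\in\mathcal A}\sum_{j=0}^h\pi_{h-j}M_j(\rho)\Big).$$
We have $\eta>0$, since any finite sum of distinct $\pi_h$ is less than $1$. In the heavy case, $\eta=qM(1)$. For $q<q_c$, put
$$\kappa=1+\frac{\eta}{1-\lambda},\qquad \Omega_n=W_n(\kappa)+(\kappa-1)W_n'(\kappa).$$

**Theorem 4.6** (Excursions and meanders with catastrophes). Assume that the drift is finite, or that $\tau>1$.

1. If $q>q_c$, let $\rho_0<\rho$ be the positive root of $Q(\rho_0)=1$, and let $\mu=1/(\rho_0Q'(\rho_0))$. Then
$$e_n\sim\mu E(\rho_0)\rho_0^{-n},\qquad f_n\sim\mu M(\rho_0)\rho_0^{-n}.$$
2. If $q=q_c$, let $\mu=1/(\rho Q'(\rho))$. Then $\rho^ne_n\to\mu E(\rho)$, $\rho^nf_n\to\mu M(\rho)$ and $ne_n/b_n\to\infty$. We have $\mu>0$ if and only if $\sum\rho^nb_n<\infty$.
3. If $q<q_c$, then $1\le\Omega_n\le\kappa e^\kappa$ and
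$$e_n\sim\frac{(\kappa-1/\tau)E(\rho)}{1-\lambda}\,\Omega_n\frac{b_n}n,\qquad f_n\sim\frac{\kappa M(\rho)}{1-\lambda}\,\Omega_n\frac{b_n}n.\tag{10}$$

*Proof.* In the first case, $Q$ is aperiodic by Lemma 2.2. So $D$ has a unique dominant singularity, a simple pole at $\rho_0$, while $E$ and $M$ are analytic for $|z|<\rho$.

Now let $q\le q_c$. By (2) and Lemma 2.1,
$$zM'\approx MB,\qquad zM_h'\approx\sum_{j\le h}\pi_{h-j}M_jB.$$
In the heavy case this gives $m_{n,h}=o(b_n/n)=o(m_n)$, so $\|(M_h)_{>K}\|\to0$. In the light case the same limit follows from Proposition 4.5. Thus $M_h\equiv M_h(\rho)$ in both cases.

Next, $zQ'\approx RB$, where
$$R=qz\Big(M-\sum_{h\in\mathcal A}\sum_{j\le h}\pi_{h-j}M_j\Big).$$
Either $\theta\equiv0$ or all $\pi_h$ vanish. In both situations,
$$M=\frac{M(\rho)}{1-\theta},\qquad R\equiv\frac\eta{1-\theta},\qquad Q\equiv\lambda+\frac{\eta\theta}{1-\theta}.$$
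In particular, Proposition 4.5 gives
$$m_n\sim M(\rho)W_n(1)\frac{b_n}n,\qquad [z^n]Q\sim\eta W_n(1)\frac{b_n}n.\tag{11}$$

If $q<q_c$, then $D\in\mathcal B$ and $D\equiv\frac{1-\theta}{(1-\lambda)(1-\kappa\theta)}$. Differentiating (1) yields
$$z(DE)'\approx(D^2R+\pi_0D)EB,\qquad z(DM)'\approx(D^2R+D)MB.$$
Using $\pi_0\theta\equiv0$, we find
$$(D^2R+\pi_0D)E\equiv\frac{(\kappa-1/\tau)E(\rho)}{1-\lambda}\cdot\frac{1-\theta}{(1-\kappa\theta)^2},$$
$$(D^2R+D)M\equiv\frac{\kappa M(\rho)}{1-\lambda}\cdot\frac{1-\theta}{(1-\kappa\theta)^2}.$$
The coefficient of $\theta^j$ in the last fraction is $(j+1)\kappa^j-j\kappa^{j-1}$. Replacing $\theta^j$ by $w_{n,j}$ gives $\Omega_n$, which proves (10). The bounds on $\Omega_n$ follow from (5).

If $q=q_c$, the renewal theorem gives $\rho^n[z^n]D\to\mu$. Dominated convergence gives the limits of $\rho^ne_n$ and $\rho^nf_n$. The criterion for $\mu>0$ follows from (11). Finally, $e_n$ increases with $q$, so letting $q\uparrow q_c$ in (10) shows that $ne_n/b_n\to\infty$. ∎

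For finite $J$ with negative drift, we have $\Omega_n=1$ and $b_n\sim c\rho^{-n}n^{-1/2}$. Formula (10) then gives back the subcritical estimates of Banderier and Wallner.

### 4.4 Number of catastrophes

**Theorem 4.7** (Law of the number of catastrophes). Keep the hypothesis and notation of Theorem 4.6.

1. If $q>q_c$, then $(X_n-\mu n)/\sqrt n$ has a non-degenerate Gaussian limit.
2. If $q=q_c$, then $X_n\to\infty$ and $X_n/n\to\mu$ in probability.
3. Let $q<q_c$ and $0<v<1/\lambda$, and put $\kappa_v=1+v\eta/(1-v\lambda)$. Then
$$\mathbb Ev^{X_n}\sim\frac{1-\lambda}{1-v\lambda}\cdot\frac{\kappa_v-1/\tau}{\kappa-1/\tau}\cdot\frac{W_n(\kappa_v)+(\kappa_v-1)W_n'(\kappa_v)}{\Omega_n}.\tag{12}$$
In particular, $\sup_n\mathbb Ev^{X_n}<\infty$. In the light case, $X_n$ converges in law. In the heavy case, it converges in law if and only if
$$\frac{(N-1)S_n}n\to0\quad\text{in }\mathbb P_n\text{-probability}.\tag{13}$$
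Whenever the limit exists, it is given by
$$\mathbb P(X_n=k)\to\frac{(1-\lambda)^2\,(k\eta\lambda^{k-1}+\pi_0\lambda^k)}{\eta+\pi_0(1-\lambda)}.\tag{14}$$

*Proof.* The first case is the supercritical sequence scheme (Flajolet and Sedgewick, 2009, Proposition IX.7; Banderier and Wallner, 2017, Proposition 4.11). It applies because $Q$ is aperiodic and $Q$ and $E$ are analytic beyond $\rho_0$.

In the second case, (10) applied to a smaller weight gives $[z^n]Q^kE=O(b_n/n)=o(e_n)$ for each $k$. So $X_n\to\infty$.

Let $\zeta_0,\zeta_1,\dots$ be independent, where $\zeta_0$ has generating function $E(\rho z)/E(\rho)$ and the others have generating function $Q(\rho z)$. Then
$$\mathbb P(X_n=k)=\frac{E(\rho)}{\rho^ne_n}\,\mathbb P(\zeta_0+\dots+\zeta_k=n),$$
and the events on the right are disjoint. For $c>\mu$, their union over $k\ge cn$ has exponentially small probability, whereas $\rho^ne_n\ge e^{-o(n)}$. For $0<c<\mu$, their union over $k\le cn$ has probability $o(1)$, whereas $\rho^ne_n$ has a positive limit. Hence $X_n/n\to\mu$.

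In the third case, (12) is the quotient of (10) at the weights $qv$ and $q$. If $W_n\to1$, it gives (14). In the heavy case, (5) and Lemma 4.2 show that $W_n\to1$ is equivalent to (13).

Conversely, suppose that $X_n$ converges in law in the heavy case. By (5), the $W_n$ form a normal family of entire functions. Let $W$ and $\widetilde W$ be two limit points. By (12), the functions $((x-1)W)'$ and $((x-1)\widetilde W)'$ are proportional on an interval. Hence $W$ and $\widetilde W$ are proportional. Both equal $1$ at $0$, so $W_n\to W$.

Proposition 4.5, applied to $z(M^2)'\approx2M^2B$, and (11) give
$$\frac{[z^n]M^2}{M(1)\,m_n}\to2+\frac{2W'(1)}{W(1)}.$$
Foss and Korshunov (2007, Theorem 1) proved that a law $\nu$ on $[0,\infty)$ with no finite positive exponential moment satisfies
$$\liminf_{x\to\infty}\frac{(\nu*\nu)(x,\infty)}{\nu(x,\infty)}=2.$$
This applies to $\nu(n)=m_n/M(1)$. So $W'(1)=0$, and therefore $W=1$. ∎

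Condition (13) can be checked directly on the weights for a wide class of tails. Put $\bar p(x)=\mathbb P(\xi_1>x)$.

**Corollary 4.8** (A criterion on the weights). In the heavy case, (13) holds if, for every $\gamma>0$,
$$y\,\mathbb P\big(\xi_1<y,\ \xi_2<y,\ \xi_1+\xi_2\ge(1+\gamma)y\big)=o(\bar p(y)).\tag{15}$$
This is true if $\bar p(x/2)=O(\bar p(x))$. It is also true in the class $\mathcal S^*$ of Klüppelberg (1988), defined by $\int_0^y\bar p(u)\bar p(y-u)\,du\sim2\,\mathbb E[\xi_1^+]\,\bar p(y)$.

*Proof.* Put $L=S_n$. By Lemma 4.2, it suffices to bound the probability of the event
$$N\ge2,\qquad NL\ge\varepsilon n,\qquad \Lambda\le2|\delta|n,\qquad L\ge L_0.$$
On this event, the large jumps sum to at most $cNL$, where $c=1+2|\delta|/\varepsilon$. So at least half of the ordered pairs of large jumps have sum at most $4cL$. There are at least $\varepsilon^2n^2/(4L^2)$ such pairs. For each of them, $y=\xi_i+\xi_j-L$ satisfies $L<\xi_i,\xi_j<y$ and $\xi_i+\xi_j\ge(1+\gamma)y$, where $\gamma=1/(4c)$.

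Let $V=-(\xi_3+\dots+\xi_n)$. By exchangeability, the event has $\mathbb P$-probability at most
$$\frac4{\varepsilon^2}\,\mathbb E\big[V^2;\ V>L_0,\ \xi_1,\xi_2<V,\ \xi_1+\xi_2\ge(1+\gamma)V\big].$$
By (15), this is at most $\varepsilon'\,\mathbb E[V;\,0<V\le\xi_2]$, where $\varepsilon'\to0$ as $L_0\to\infty$.

Any numbers $x_i$ with sum $s\ge0$ satisfy $\sum(x_i-s)^+\le\sum x_i^-$. Hence
$$\mathbb E[V;\,0<V\le\xi_2]=\mathbb E[(\xi_1-S_{n-1})^+;\,S_{n-1}\ge0]\le\mathbb E[\xi_1^-]\,b_{n-2}=O(b_n).$$
This proves (13).

The left side of (15) is at most $y\bar p(\gamma y)^2$. Since $x\bar p(x)\to0$, this settles the first class of tails.

On the event in (15), the inequalities $\xi_1>u$ and $\xi_2>y-u$ hold on a subinterval of $(0,y)$ of length at least $\gamma y$. So, for $\gamma<1$, the left side is at most
$$\frac3\gamma\int_{\gamma y/3}^{y-\gamma y/3}\bar p(u)\bar p(y-u)\,du.$$
The two omitted ends of the integral contribute at least $(2\mathbb E[\xi_1^+]-o(1))\bar p(y)$. In the class $\mathcal S^*$, the displayed integral is therefore $o(\bar p(y))$. ∎

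At the critical weight, a regularity assumption leads to the generalized Mittag-Leffler laws known from composition schemes (Banderier, Kuba and Wallner, 2021; Stufler, 2022).

**Corollary 4.9** (Critical limit laws). Under the hypothesis of Theorem 4.6, let $q=q_c$. Suppose that $\beta_n=\rho^nb_n$ varies regularly with index $-\alpha\in(-1,0)$, and put $c_n=\alpha/(\Gamma(1-\alpha)\eta\beta_n)$. Then
$$e_n\sim\frac{E(\rho)c_n}{\Gamma(\alpha)\,n}\rho^{-n},$$
and $X_n/c_n$ converges to the law with moments $r!\,\Gamma(\alpha)/\Gamma((r+1)\alpha)$. For $\alpha=1/2$, this is a Rayleigh law.

*Proof.* Use $T_k\le b_k/k$ and split the sum defining the norm at $n/2$. This gives
$$\|T_{>K}\|=O\Big(\sum_{k>K}\frac{\beta_k}k+\sup_{n>K}\frac1n\sum_{k\le n}\beta_k\Big)\to0.$$
So $\theta\equiv0$ and $\rho^n[z^n]Q\sim\eta\beta_n/n$.

We use the strong renewal theorem of Doney (1997). If an aperiodic law on the positive integers has a regularly varying tail $\bar\nu$ of index $-\alpha\in(-1,0)$ and $\nu(n)=O(\bar\nu(n)/n)$, then its renewal sequence is equivalent to $\sin(\pi\alpha)/(\pi n\bar\nu(n))$. Together with the beta integral for convolutions, this gives
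$$\rho^n[z^n]D^{r+1}\sim\frac{c_n^{r+1}}{n\,\Gamma((r+1)\alpha)}\qquad(r\ge0).$$
The numbers $\rho^n[z^n]Q^rE$ are $O(\beta_n/n)$ and sum to $E(\rho)$. Multiplying by $Q^rE$ therefore multiplies this estimate by $E(\rho)$.

The $r$-th factorial moment of $X_n$ is $r!\,[z^n]Q^rD^{r+1}E/e_n$, which gives the stated moments. They are $O(r!)$, so they determine the law. ∎

## 5 Optimality

We first show that the bounds on $\Omega_n$ are sharp. The same example shows that no moment weaker than an exponential one guarantees the limit law (14).

**Theorem 5.1** (Oscillations). Let $g$ be a positive function with $g(x)=o(x)$. There are weights with finite negative drift and $\sum p_je^{g(|j|)}<\infty$ such that, for every $q<q_c$, the limit points of $\Omega_n$ fill $[1,\kappa e^\kappa]$ and $X_n$ has no limit law.

*Proof.* Take $x_0=1$ and, for $i\ge1$,
$$p_{x_i}=\varepsilon_i=\exp\Big(-\frac{x_i}{i\,x_{i-1}^2}\Big),\qquad p_{-1}=\frac12,\qquad p_0=\frac12-\sum_i\varepsilon_i.$$
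Let the integers $x_i$ grow so fast that $\sum(x_i+e^{g(x_i)})\varepsilon_i<1/4$ and $\sum_{l>i}\varepsilon_l\le\varepsilon_i^i$. These weights are in the heavy case.

Fix $j\ge1$ and $s\in(0,1)$. Put $n=\lfloor(j-s)x_i/|\delta|\rfloor$ and let $i\to\infty$. There are three ways to have $S_n\ge0$.

- Some jump exceeds $x_i$, or more than $j$ jumps equal $x_i$. This has probability at most $n\varepsilon_i^i+(n\varepsilon_i)^{j+1}$.
- No jump exceeds $x_i$, and fewer than $j$ equal $x_i$. The sum of the smaller jumps must then exceed its mean by $(1-s)x_i-O(1)$. By Hoeffding's inequality, this has probability at most $\exp(-cx_i/x_{i-1}^2)=\varepsilon_i^{ci}$.
- No jump exceeds $x_i$, and exactly $j$ equal $x_i$. This has probability $\sim(n\varepsilon_i)^j/j!$. Given this event, the law of large numbers yields $S_n\sim sx_i$, $N=j$ and $\Lambda\sim(j-s)x_i$, with high probability.

The third possibility dominates. Hence
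$$W_n(x)\to\Big(1+\frac{sx}{j-s}\Big)^{j-1}.$$
Letting $j\to\infty$, we see that each function $e^{sx}$ with $0\le s\le1$ is a limit point of $(W_n)$. So (13) fails. The corresponding limits $(1+s(\kappa-1))e^{s\kappa}$ of $\Omega_n$ fill $[1,\kappa e^\kappa]$. ∎

Next, the first moment in Theorems 4.6 and 4.7 cannot be replaced by any weaker moment.

**Theorem 5.2** (Loss of the subcritical regime). Let $g$ be a positive function with $g(x)=o(x)$. There are weights with $\sum g(|j|)p_j<\infty$ and $q_c>0$ with the following property. Along some sequence of lengths, $e_n/b_n\to\infty$ and $X_n\to\infty$ in probability, for every $q>0$.

*Proof.* We use unnormalized weights, with $b_n$ the total weight of walks ending at a non-negative altitude. Normalization only rescales $q$.

Start from $P_0(u)=(1+u^{-1})/2$ and $y_0=1$. At stage $i$, choose an integer $C$ with $e^{1/C}+2^ie^{-C}\le1+1/i$. For a large integer $s$, put
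$$\varepsilon_i=\frac is,\qquad x_i=2y_{i-1}s,\qquad y_i=C^2x_i,\qquad P_i=P_{i-1}+\varepsilon_i(u^{x_i}+2^iu^{-y_i}).$$
As $s\to\infty$, the added weight and its contribution to $\sum g(|j|)p_j$ tend to $0$. We make both less than $2^{-i}$. Each $P_i$ has negative drift.

Put $\omega=P_{i-1}(1)+\varepsilon_i\in[1,2]$ and $u=e^{1/(Cx_i)}$. For large $s$ we have $P_{i-1}(u)\le P_{i-1}(1)$, and so $P_i(u)\le\omega+1/s$. The radius of the $i$-th model thus satisfies $\rho_i\ge1/(\omega+1/s)$.

Consider a jump $x_i$ followed by fewer than $s$ jumps different from $-y_i$. This path stays at altitudes $\ge s$, from which catastrophes are allowed when $s$ is large. In the $i$-th model, therefore,
$$\frac{Q(\rho_i)}q\ge\rho_i^2\varepsilon_i\sum_{k<s}(\rho_i\omega)^k\ge\frac{i}{9e}>\frac i{25}.$$

So this finite model is supercritical at $q=25/i$. For this weight there is a length $n_i>n_{i-1}$ with
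$$e_{n_i}>i\,b_{n_i},\qquad \mathbb P(X_{n_i}>i)>1-1/i.$$
At a fixed length, these quantities are continuous in the weights for the $\ell^1$ norm. We make all later additions small enough to preserve both inequalities. They also persist for $q\ge25/i$, since $e_n$ increases and $X_n$ increases stochastically with $q$.

It remains to check that $q_c>0$ for the final weights. Erickson (1973) proved that a walk with $\mathbb E|\xi_1|=\infty$ tends to $-\infty$ if
$$\sum_{x>0}\frac{xp_x}{\sum_{y>0}\min(x,y)\,p_{-y}}<\infty.$$
Here the first moment is infinite, and the term $x=x_i$ is at most $2^{-i}$. Lemma 2.2 concludes the proof. ∎

## 6 Conclusion

The three regimes of lattice paths with catastrophes persist for every aperiodic set of jumps with a finite drift. Below the critical weight, formulas (10) and (12) determine the enumeration and the law of the number of catastrophes. Two moment thresholds appear, and both are optimal. A first moment keeps the number of catastrophes tight, while an exponential moment of the positive jumps forces it to converge.

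Two questions are not settled here. At the critical weight with $\mu=0$, we determine the exact scale of $X_n$ only under regular variation. We have also kept the set $\mathcal A$ finite, which excludes catastrophes allowed only from a sparse set of altitudes.
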